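# Artin groups of trees and symplectic Steinberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digne and Kassel lifted the symplectic representation of the braid group to the Steinberg group $\mathrm{St}(C_n,\mathbb Z)$ and determined its image and kernel. We determine the kernel of the symplectic representation, and of its lift, for the Artin group of every finite tree. It is normally generated by explicit words attached to the subtrees of types $A_2,A_4,D_4,E_8,\tilde D_m,\tilde E_6,\tilde E_7$, and for the symplectic representation no type can be omitted. We deduce that, for every $n\ge3$, $\mathrm{St}(C_n,\mathbb Z)$ is an Artin group modulo two relations.

## 1. Introduction

Let $\Gamma$ be a finite tree with at least one edge. Its Artin group $A(\Gamma)$ has a generator $\sigma_i$ for each vertex. Adjacent generators satisfy the braid relation, and the others commute. For a subtree $\Lambda$, let $c_\Lambda$ be the product of its generators in some order. The powers of $c_\Lambda$ used below are central in $A(\Lambda)$ and independent of the order [BS].

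Let $L=\mathbb Z^{2n}$, $n\ge2$, be the standard symplectic lattice, and put $T_a(x)=x+\langle x,a\rangle a$. A *realization* of $\Gamma$ is a family $e_i\in L$ with $\langle e_i,e_j\rangle=\pm1$ for adjacent vertices and $0$ otherwise. It defines
$$\rho:A(\Gamma)\to \mathrm{Sp}(L),\qquad \sigma_i\mapsto T_{e_i},$$
and a canonical lift $f:A(\Gamma)\to\mathrm{St}(C_n,\mathbb Z)$ (see §3).

The realization is *primitive* if the $e_i$ are a basis of a direct summand $V=V(\Gamma)$ of $L$. Primitive realizations exist, for example in $V\oplus V^*$. They all have the same kernel, because the signs of the $e_i$ are immaterial and $\rho(\gamma)x-x\in V$ depends only on $\gamma$ and on the functional $\langle x,\cdot\rangle|_V$.

Given a primitive realization, choose $q:L\to\mathbb Z/2$ with $q(x+y)=q(x)+q(y)+\langle x,y\rangle$ and $q(e_i)=1$. Let $O(V)$ be the group of elements of $\mathrm{Sp}(L)$ that preserve $q$ and fix $V^\perp$ pointwise. It contains $M(\Gamma)=\rho(A(\Gamma))$.

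### Previous results

* For a path, $\ker\rho$ is the kernel of the Burau representation at $t=-1$. Brendle, Margalit and Putman [BMP] found normal generators for it.
* Kassel [K] for $n=2$, and Digne and Kassel [DK] in general, constructed $B_{2n+2}\to\mathrm{St}(C_n,\mathbb Z)$ and found its image and kernel.
* Let $\Gamma_{2n+1}$ be the path $1,\dots,2n$ with a leaf $0$ attached to $4$. In [DK, §6] an epimorphism $\hat f:A(\Gamma_{2n+1})\to\mathrm{St}(C_n,\mathbb Z)$ is constructed, and its kernel is described on the pure Artin group. The full kernel is given only for $n=3$, and only up to an undetermined exponent $k$. For these trees, the kernel of the map to $\mathrm{Sp}_{2n}(\mathbb Z)$ is also accessible through mapping class groups [M, Jo].
* The image of $A(\Gamma)$ in $\mathrm{Aut}(V)$ is classical [A, Ja].

I know of no earlier determination of the kernel for general trees, or even for $E_6$ or $E_8$.

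### Results

Attach the following relators to all subtrees $\Lambda\subset\Gamma$ of the indicated types, with all possible labellings.

* **(R1)** Type $A_2$: $c_\Lambda^6$.
* **(R2)** Type $A_4$: $c_\Lambda^{10}$.
* **(R3)** Type $E_8$: $c_\Lambda^{15}$.
* **(R4)** Type $D_4$, with centre $p$ and leaves $a,b,d$: $[(\sigma_a\sigma_p\sigma_b)^4,\sigma_d]$.
* **(R5)** Type $\tilde D_{m+2}$, $m\geq 2$, a path $0,\dots,m$ with leaves $a$ at $1$ and $b$ at $m-1$: $[\gamma\sigma_a\gamma^{-1},\sigma_b]$, where $\gamma=(\sigma_{m-1}\sigma_m)\cdots(\sigma_1\sigma_2)(\sigma_0\sigma_1)$.
* **(R6)** Type $\tilde E_6$, the union of the paths $1,2,3,4,5$ and $3,0,6$: $[\gamma^{-1}\sigma_0\gamma,\sigma_6]$, where $\gamma=\sigma_3\sigma_2\sigma_4\sigma_3\sigma_5\sigma_4\sigma_1\sigma_2\sigma_3\sigma_0$.
* **(R7)** Type $\tilde E_7=E_7\cup\{s\}$: $[c_{E_7}^9,\sigma_s]$.

**Theorem A.** *Take a primitive realization of any finite tree $\Gamma$.*

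1. *The kernel of $\rho$ is normally generated by (R1)–(R7).*
2. *If $\Gamma\supset E_6$, then $M(\Gamma)=O(V)$.*
3. *The trees whose kernel is not normally generated by the kernels of proper subtrees are exactly $A_2,A_4,D_4,E_8,\tilde E_6,\tilde E_7$ and $\tilde D_m$, $m\ge4$.*

Part 1 is the main new result. Part 2 is a variant of the classical description of the image, which we prove in the same induction.

If $\Gamma\supset E_6$ has a perfect matching, we may take $L=V$, and Theorem A presents a theta subgroup of $\mathrm{Sp}_{2n}(\mathbb Z)$. For example, the odd theta subgroup of $\mathrm{Sp}_6(\mathbb Z)$ is $A(E_6)$ modulo (R1), (R2) and (R4).

Fix an edge $ij$ and put $\zeta=(\sigma_i\sigma_j)^6$.

**Theorem B.**

1. *For a primitive realization of any tree, $\ker f$ is normally generated by (R4)–(R7), the commutators $[\zeta,\sigma_k]$, and the elements $c_\Lambda^{10}\zeta^{-4}$ ($\Lambda$ of type $A_4$) and $c_\Lambda^{15}\zeta^{-14}$ ($\Lambda$ of type $E_8$). If $\Gamma\supset E_6$, the image of $f$ is the preimage of $O(V)$.*
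2. *Let $\Gamma\supset E_6$, and let $R$ be the radical of $V$. For the realization in $V/R$, at most $\operatorname{rk}R+1$ further relators are needed; they are described in §8. In this realization $f$ is surjective if and only if $q|_R\neq0$.*

**Corollary C.** *For every $n\ge3$, the kernel of $\hat f:A(\Gamma_{2n+1})\to\mathrm{St}(C_n,\mathbb Z)$ is normally generated by*
$$\alpha_0=(\sigma_1\sigma_2)^3(\sigma_1\sigma_3^{-1}\sigma_0)(\sigma_1\sigma_2)^{-3}(\sigma_1\sigma_3^{-1}\sigma_0)
\quad\text{and}\quad
\omega=(\sigma_0\sigma_1\cdots\sigma_6)^9(\sigma_1\sigma_2)^{-42}.$$
*In particular, for the Garside element of $E_7$, the exponent left open in [DK] is $k=7$.*

### Method

We induct on $\Gamma$, starting from [BMP]. When a leaf is added, the new relations are controlled by the fundamental group of a complex $X$. This is a quadratic variant of the algebraic disordered arc complex of [SW]. We need $\pi_1X$ already in genus $3$, and we compute it by covering $X$ with Cayley complexes of Heisenberg groups. Indexing such a cover by isotropic families is an idea taken from [vKL].

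Throughout, $G(\Gamma)$ denotes the quotient of $A(\Gamma)$ by (R1)–(R7).

## 2. Lattices

All lattices are direct summands of $(L,q)$. A vector $x$ is *singular* if $q(x)=0$. A lattice $V$ with radical $R$ is *regular* if $V/R$ is unimodular. Its *genus* is then $\frac12\operatorname{rk}(V/R)$, and it is *mixed* if $q|_R\ne0$.

A regular lattice is determined up to isometry by its rank, its genus and its type: mixed, Arf invariant $0$, or Arf invariant $1$. Let $H$ and $H'$ be the unimodular planes of Arf invariants $0$ and $1$. Since $H^2\cong H'^2$, a regular lattice of genus at least $2$ splits off either plane.

The lattice of a forest is regular, and its genus is the size of a maximum matching. To see this, split off the plane spanned by a leaf and its neighbour, and induct. The same procedure shows that $A_2,A_4,E_6$ have Arf invariant $1$, that $A_6,E_8$ have Arf invariant $0$, and that $A_5,E_7$ are mixed.

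A family $x_1,\dots,x_k\in L$ is *$V$-unimodular* if $v\mapsto(\langle x_i,v\rangle)_i$ maps $V$ onto $\mathbb Z^k$. Write $V_{x_1,\dots,x_k}$ for the kernel of this map. The pointwise stabilizer of the family in $O(V)$ is $O(V_{x_1,\dots,x_k})$. Let $\Delta(V)$ be the set of nonsingular $V$-unimodular vectors of $V$.

Let $V$ be regular of genus $g\ge1$. Its unimodular vectors span it, and each of its vectors lies in $P+R$ for some unimodular plane $P$. If $v_1,\dots,v_k\in V$ is a $V$-unimodular family of pairwise orthogonal vectors, then $V_{v_1,\dots,v_k}$ is regular of genus $g-k$.

**Lemma 2.1.** *Let $(x_i)$ and $(y_i)$ be $V$-unimodular families with the same Gram matrix, with $q(x_i)=q(y_i)$ and $x_i-y_i\in V$. If $V_{x_1,\dots,x_k}$ is regular, some element of $O(V)$ sends each $x_i$ to $y_i$. In particular, $O(V)$ is transitive on $\Delta(V)$ when $V$ is regular.*

*Proof.* A summand of $L$ is regular exactly when it is spanned by part of a symplectic basis. Hence $Z=V^\perp\oplus\bigoplus\mathbb Zx_i=(V_{x_1,\dots,x_k})^\perp$ is regular.

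The map that fixes $V^\perp$ and sends $x_i$ to $y_i$ is a $q$-preserving isometry of $Z$ onto a summand. It therefore extends to some $\gamma\in\mathrm{Sp}(L)$. By Witt's theorem, its reduction also extends to an isometry of $(L/2L,q)$.

The pointwise stabilizer of $Z$ in $\mathrm{Sp}(L)$ surjects onto that of $Z/2Z$ in $\mathrm{Sp}(L/2L)$, as one sees on its symplectic and unipotent factors. So $\gamma$ can be corrected to preserve $q$. ∎

**Lemma 2.2.** *Let $W$ be regular of positive genus.*

1. *If $r$ is a nonsingular radical vector, then $\Delta(W)\cup\{r\}$ spans $W$.*
2. *If $W$ has genus at least $2$, or if $W=H'\perp R$ with $q|_R=0$, then $\Delta(W)$ spans $W$.*

*Proof.* (1) If $y$ is unimodular, then $y$ or $y+r$ lies in $\Delta(W)$.

(2) Write $W=H'\perp W'$. The set $\Delta(H')$ spans $H'$, and $W'$ is spanned by vectors that are singular or lie in $\Delta(W)$. A singular $y\in W'$ equals $(a+y)-a$ with $a\in\Delta(H')$, and $a+y\in\Delta(W)$. ∎

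Define a group
$$\mathrm{Heis}(W)=\{(w,k)\in W\times\mathbb Z: k\equiv q(w)\bmod 2\},\qquad (w,k)(w',k')=(w+w',\,k+k'-\langle w,w'\rangle).$$
The kernel of its projection to $W$ is generated by $(0,2)$. If $\Delta(W)\neq\emptyset$, the elements $(a,1)$ with $a\in\Delta(W)$ generate the full preimage of the span of $\Delta(W)$, because $(a,1)(-a,1)=(0,2)$.

Suppose $V=W\perp\mathbb Zr$. For $w\in W$ and $k\in\mathbb Z$, put
$$\eta(w,k)y=y+\langle y,r\rangle w+\langle y,w\rangle r+k\langle y,r\rangle r .$$
These symplectic maps multiply by the rule above. They satisfy $\eta(0,1)=T_r$, $\eta(ja,j^2)=T_{a+jr}T_a^{-1}$, and $\gamma\eta(w,k)\gamma^{-1}=\eta(\gamma w,k)$ for $\gamma\in O(W)$.

**Lemma 2.3.**

1. *If $r$ is singular, then $\eta$ embeds $\mathrm{Heis}(W)$ and $O(V)=\eta(\mathrm{Heis}(W))\rtimes O(W)$.*
2. *If $r$ is nonsingular and $W$ is unimodular, the kernel of $O(V)\to\mathrm{Sp}(V/\mathbb Zr)$ is $\{\eta(w,k):w\in2W,\ k\in\mathbb Z\}$.*

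*Proof.* (1) Here $q(\eta(w,k)y)-q(y)=\langle y,r\rangle(q(w)+k)$. Choose $x\in W^\perp$ with $\langle x,r\rangle=1$. Then $\eta(w,k)x=x+w+kr$, so $\mathrm{Heis}(W)$ acts simply transitively on $\{y\in x+V:q(y)=q(x)\}$. The group $O(V)$ preserves this set, and the stabilizer of $x$ is $O(W)$.

(2) The symplectic maps that fix $V^\perp$ and act trivially on $V/\mathbb Zr$ are the $\eta(w,k)$. Now $q(\eta(w,k)y)-q(y)=\langle y,w\rangle+\langle y,r\rangle q(w)$. This vanishes for all $y$ exactly when $w\in2W$. ∎

## 3. The lift, the relators, and paths

The kernel of $\mathrm{St}(C_n,\mathbb Z)\to\mathrm{Sp}_{2n}(\mathbb Z)$ is generated by $w_1^4$, where $w_1$ is the Weyl element of a long root (see [DK, §2.2]).

Each Steinberg relation takes place in a simply connected unipotent subgroup of $\mathrm{Sp}_{2n}(\mathbb R)$. Hence $\mathrm{St}(C_n,\mathbb Z)$ maps to the universal cover of this group. The element $w_1^4$ goes to a full turn in a symplectic plane, which generates $\pi_1\cong\mathbb Z$. So $\mathrm{St}(C_n,\mathbb Z)$ is the preimage of $\mathrm{Sp}_{2n}(\mathbb Z)$ in the universal cover.

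Let $\tilde T_a$ be the lift of $T_a$ along its one-parameter subgroup. Since $\gamma\tilde T_a\gamma^{-1}=\tilde T_{\gamma a}$, the formula $f(\sigma_i)=\tilde T_{e_i}$ defines a homomorphism for every realization. With the appropriate sign of the form, the maps of [DK] are of this kind.

**Lemma 3.1.** *The element $\xi=f(\zeta)$ generates the kernel of $\mathrm{St}(C_n,\mathbb Z)\to\mathrm{Sp}_{2n}(\mathbb Z)$. Moreover*
$$f(c_{A_4}^{10})=\xi^4,\quad f(c_{E_8}^{15})=\xi^{14},\quad f(c_{A_3}^4)=\xi\tilde T_r^2,\quad f(c_{A_5}^6)=\xi^3\tilde T_r^2,\quad f(c_{E_7}^9)=\xi^7\tilde T_r^3,$$
*where $r$ is the image in $L$ of a generator of the radical of the relevant lattice. Also, $c_{A_6}^7$ acts as $-1$ on $V(A_6)$.*

*Proof.* We use the classical bipartite Coxeter element. Over one colour class, the product of the $T_{e_i}^t$ is $x\mapsto x+t\sum\langle x,e_i\rangle e_i$. This is unchanged by a real orthogonal substitution of those $e_i$.

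Take the singular value decomposition of the incidence matrix between the two classes. It writes $f(c)$ as a product of commuting factors $\tilde T_a\tilde T_b$ with $\langle a,b\rangle=\mu=2\cos(\pi m/h)$. Here $h$ is the Coxeter number and $m$ runs through the exponents less than $h/2$. For $A_3,A_5,E_7$ there is one more factor, respectively $\tilde T_r^{1/2},\tilde T_r^{1/3},\tilde T_r^{1/3}$, because $r$ is a signed sum of $2,3,3$ of the $e_i$.

On the plane spanned by $a$ and $b$, the map $T_a^tT_b^t$ has trace $2-t^2\mu^2$, so it is elliptic for $0<t\le1$. Hence $\tilde T_a\tilde T_b$ is conjugate to a rotation through $\frac12-\frac mh$ of a full turn, always in the same direction. These fractions are:

| $A_2$ | $A_3$ | $A_4$ | $A_5$ | $A_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| $\frac16$ | $\frac14$ | $\frac3{10},\frac1{10}$ | $\frac13,\frac16$ | $\frac5{14},\frac3{14},\frac1{14}$ | $\frac49,\frac29,\frac19$ | $\frac7{15},\frac4{15},\frac2{15},\frac1{15}$ |

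All the assertions follow. ∎

Thus (R1)–(R3) lie in $\ker\rho$. Each of (R4)–(R7) has the form $[\beta,\sigma_i]$ with $\rho(\beta)e_i=e_i$, so it even lies in $\ker f$:

* For (R4) and (R7), this follows from Lemma 3.1.
* For (R5), choose signs so that $e_a=e_0+r$ with $r\perp V(\Lambda)$. Then $\rho(\gamma)e_a=\pm e_m+r$, which is orthogonal to $e_b$.
* For (R6), choose $\langle e_i,e_{i+1}\rangle=\langle e_3,e_0\rangle=1$ for $1\le i\le4$. Applying $\sigma_3\sigma_0$, then $\sigma_5\sigma_4\sigma_1\sigma_2$, then $\sigma_3\sigma_2\sigma_4\sigma_3$ gives
$$e_1+e_3+e_5\mapsto e_0+e_1+e_5\mapsto e_0+e_2-e_4\mapsto e_0 .$$
So $\rho(\gamma^{-1}\sigma_0\gamma)=T_{e_1+e_3+e_5}$, which fixes $e_6$.

Until §8, realizations are primitive unless stated otherwise. Along a path we take $\langle e_i,e_{i+1}\rangle=1$. We use two known results.

**(P1)** [BMP, Theorem C and the paragraph after it] *If $\Gamma$ is a path, then $\ker\rho$ is normally generated by (R1) and (R2).*

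This is stated there for the unreduced Burau representation at $-1$. That representation is given by the transvections in $e_i=b_{i+1}-b_i$ on $\bigoplus\mathbb Zb_i$, where $\langle b_i,b_j\rangle=1$ for $i<j$. This lattice surjects onto $V^*$, so the kernel is the same as ours.

**(P2)** ([A]; [DK, Theorem 4.1]) *For $m\ge4$, the image of $A(A_m)$ in $\mathrm{Sp}(V/R)$ contains the level $2$ subgroup, with quotient $\mathfrak S_{m+1}$.*

**Lemma 3.2.** *We have $M(A_4)=O(V(A_4))$. We have $O(V(A_5))=M(A_5)\sqcup T_rM(A_5)$, where $r=e_1+e_3+e_5$.*

*Proof.* The first claim follows from (P2) and $|O_4^-(2)|=120$.

Put $M=M(A_5)$. By (P2) and $|\mathrm{Sp}_4(2)|=720$, the group $M$ surjects onto $\mathrm{Sp}(V/\mathbb Zr)$. By Lemma 3.1 it contains $T_r^2$ and $T_b^2$, where $b=e_1+e_3$. So it contains $T_{e_5}^2T_b^{-2}=\eta(-2b,2)$. The $M(A_4)$-orbit of $b$ spans $V(A_4)$, so Lemma 2.3(2) gives $O(V)=M\cup T_rM$.

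On $L/2L$ the group $M$ acts through $\mathfrak S_6$, which is faithful on $V/(2V+\mathbb Zr)$. But $T_r$ is trivial on this subquotient and nontrivial on $L/2L$. Hence $T_r\notin M$. ∎

## 4. Twin leaves

Two leaves with the same neighbour are *twins*. The next argument is modelled on the decomposition $A(D_n)=F_{n-1}\rtimes B_n$ (see [CP]).

**Proposition 4.1.** *Let $s,t$ be twins with neighbour $p$, and put $\Gamma'=\Gamma-s$. Choose signs so that $r=e_s-e_t$ is radical; it is singular, and $V=V(\Gamma')\perp\mathbb Zr$. Then*
$$M(\Gamma)=\eta(\mathrm{Heis}(V(\Gamma')))\rtimes M(\Gamma').$$
*If $\rho$ is injective on $G(\Gamma')$, it is injective on $G(\Gamma)$.*

*Proof.* Work in $G(\Gamma)$, and root $\Gamma'$ at $t$. Put $\tau_t=\sigma_s$. If $j$ is a child of $i$, put $\tau_j=(\sigma_i\sigma_j)\tau_i(\sigma_i\sigma_j)^{-1}$.

*Claim: for $j,k\in\Gamma'$, the element $\tau_j$ braids with $\sigma_k$ if $k$ is adjacent to $j$, and commutes with it otherwise.*

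This holds for $j=t$. Let $j$ be a child of $i$, and assume the claim for the ancestors of $j$. Conjugation by $(\sigma_i\sigma_j)^{-1}$ turns $\tau_j$ into $\tau_i$. It turns $\sigma_k$ into:

* $\sigma_i$, if $k=j$;
* $\sigma_k\sigma_j\sigma_k^{-1}$, if $k=i$ or $k$ is a child of $j$;
* $\sigma_k$, if $k$ is adjacent to neither $i$ nor $j$.

These cases follow from the claim for $i$. If $k$ is a sibling of $j$, the claim is (R5). If $k$ is the parent of $i$, then $\sigma_i\sigma_j\sigma_k\sigma_i$ conjugates the commuting pair $(\tau_k,\sigma_j)$ to $(\tau_j,\sigma_k)$. This proves the claim.

By (R4), $z=(\sigma_s\sigma_p\sigma_t)^4$ is central. Put $u_i=\tau_i\sigma_i^{-1}$. Then $\rho(u_i)=\eta(\pm e_i,1)$ and $\rho(z)=\eta(0,2)$. By the claim, $u_i$ commutes with $\sigma_k$ unless $k$ is adjacent to $i$.

If $k,i,j$ are successive descendants, then $\sigma_k\sigma_i\sigma_j$ conjugates $(\sigma_k,\sigma_i,\tau_k)$ to $(\sigma_i,\sigma_j,\tau_i)$. So for each child $j$ of $i$, the group generated by $\sigma_i,\sigma_j,\tau_i$ is conjugate to the one generated by $\sigma_t,\sigma_p,\sigma_s$. It contains $u_i,u_j,z$, and $\rho$ is injective on it by (P1). Computing with $\eta$, we obtain, for adjacent $i,j$ in either order and suitable signs,
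$$[u_i,u_j]\equiv1,\qquad \sigma_i^{\epsilon}u_j\sigma_i^{-\epsilon}\equiv u_ju_i^{\pm1}\pmod{\langle z\rangle}\qquad(\epsilon=\pm1).$$

Any two elements $u_i,u_k$ commute modulo $z$, by induction on the distance from $i$ to $k$. Indeed, suppose this distance is at least $2$, and let $j$ be the neighbour of $k$ towards $i$. Modulo $z$, the element $u_i$ commutes with $u_j$ and $\sigma_k$, hence with $u_ju_k^{\pm1}$.

So the group $U$ generated by $z$ and the $u_i$ consists of the elements $z^m\prod u_i^{m_i}$. It therefore maps isomorphically onto $\eta(\mathrm{Heis}(V(\Gamma')))$. The image $P$ of $G(\Gamma')$ normalizes $U$, and $G(\Gamma)=UP$ because $\sigma_s=u_t\sigma_t$. Both assertions now follow from Lemma 2.3(1). ∎

Combining this with Lemmas 2.3(1) and 3.2 gives two facts.

**(4.2)** $M(D_5)=O(V(D_5))$.

**(4.3)** If $\Lambda$ is obtained from $A_5$ by adding twins of one leaf, then $O(V(\Lambda))=M(\Lambda)\cup T_rM(\Lambda)$, where $r$ generates the radical of $V(A_5)$. Since $T_r$ is trivial on $V(\Lambda)$, the group $M(\Lambda)$ is transitive on $\Delta(V(\Lambda))$.

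## 5. The complex $X$ and Heisenberg groups

Let $x\in L$ be $V$-unimodular. Define a two-dimensional simplicial complex $X(V,x)$ as follows. Its $k$-simplices, for $k\le2$, are the $V$-unimodular families $y_0,\dots,y_k\in x+V$ with $q(y_i)=q(x)$ and $\langle y_i,y_j\rangle=1$ for $i<j$.

For a regular lattice $W$, define
$$U(W)=\bigl\langle\, u_a\ (a\in\Delta(W))\ \bigm|\ u_au_b=u_{a+b}\text{ whenever }\langle a,b\rangle=1\,\bigr\rangle ,$$
and let $\phi_W:U(W)\to\mathrm{Heis}(W)$ send $u_a$ to $(a,1)$.

**Lemma 5.1.** *Suppose that $V$ is regular and has a singular radical vector $v$ with $\langle x,v\rangle=1$. Put $W=V_x$. Then the components of $X(V,x)$ correspond to the cosets of $\operatorname{im}\phi_W$, and each has fundamental group $\ker\phi_W$.*

*Proof.* The vertices are the vectors $x+w+kv$ with $(w,k)\in\mathrm{Heis}(W)$. The pairing of vertices $h$ and $h'$ is the second coordinate of $h^{-1}h'$. If $h^{-1}h'=(a,1)$, the pair is $V$-unimodular exactly when $a\in\Delta(W)$. Triangles correspond to the identities $(a,1)(b,1)=(a+b,1)$, that is, to $\langle a,b\rangle=1$. Thus $X(V,x)$ is the covering of the presentation complex of $U(W)$ with fibre $\mathrm{Heis}(W)$. ∎

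**Lemma 5.2.** *Let $a_i\in\Delta(W)$ be a realization of a tree $\Lambda$, not necessarily primitive. Suppose the $T_{a_i}$ generate a group that is transitive on $\Delta(W)$. Write $y\mapsto\bar y$ for the map $V(\Lambda)\to W$ sending $e_i$ to $a_i$.*

*Then $z=u_au_{-a}$ is central in $U(W)$ and independent of $a$. There is an epimorphism $\psi:V(\Lambda)\to U(W)/\langle z\rangle$ with $\psi(y)=u_{\bar y}$ for all $y$ in the $M(\Lambda)$-orbits of the $e_i$. If the $a_i$ are a basis of $W$, then $\phi_W$ is an isomorphism.*

*Proof.* Put $z_a=u_au_{-a}$. If $\langle a,b\rangle=1$, then
$$z_b=u_au_{b-a}u_{-b}=u_au_{-a}=z_a .$$
Applying this to $(b,-a)$ gives $z_a=z_{-a}$, so $u_a$ commutes with $z_a$.

Let $\gamma$ be a word in the $T_{a_j}^{\pm1}$. The element $z_{\gamma a_i}$ is independent of $i$, since $\Lambda$ is connected. It is unchanged when $\gamma$ is replaced by $\gamma T_{a_j}^{\pm1}$, as one sees by taking $i=j$. By transitivity all the $z_a$ are equal, and this element $z$ is central.

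Work modulo $z$, so that $u_{-a}=u_a^{-1}$. If $\langle a,b\rangle=1$, then $u_au_bu_{-a}=u_{a+b}u_{-a}=u_b$. Hence, whenever $\langle a,b\rangle=\pm1$, the elements $u_a,u_b$ commute and $u_{a\pm b}=u_au_b^{\pm1}$.

If $i\ne j$ are not adjacent, let $b$ be the sum of the $a_k$ over the interior of the path joining them. Then $b\in\Delta(W)$, and $\langle a,b\rangle=\langle a',b\rangle=1$ for suitable $a=\pm a_i$ and $a'=\pm a_j$. Therefore
$$u_au_{a'}u_b=u_{a+a'+b}=u_{a'}u_au_b .$$
So all the $u_{a_i}$ commute, and $\psi(e_i)=u_{a_i}$ defines a homomorphism.

The formula for $\psi(\gamma e_i)$ follows by induction on the length of $\gamma$, since $\gamma T_{e_j}^{\pm1}e_i$ is $\gamma e_i$ or $\gamma e_i\pm\gamma e_j$. It shows that $\psi$ is onto.

If the $a_i$ are a basis, $\psi$ is inverse to the natural map $U(W)/\langle z\rangle\to W$. Since $\phi_W(z)=(0,2)$, the map $\phi_W$ is then an isomorphism. ∎

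**Lemma 5.3.** *Let $W$ be regular, and assume Theorem A(2) for trees with at most $\operatorname{rk}W$ vertices. Then $\phi_W$ is an isomorphism in each of the following cases:*

1. *$W\cong V(A_4)$;*
2. *$W$ is mixed of genus $2$;*
3. *$W$ has genus at least $3$, and is not of genus $3$ and Arf invariant $0$.*

*Proof.* It suffices to find a tree $\Lambda$ with $V(\Lambda)\cong W$ and $M(\Lambda)$ transitive on $\Delta(W)$. Adding a twin raises the rank by one and preserves the genus and type. So Lemma 3.2 and (4.3) settle cases 1 and 2.

In case 3 we need a tree containing $E_6$, of the given genus and type, and of the least possible rank for them. Attach two legs of length $2$ at one vertex of a tree. The result contains $E_6$, and its lattice is the old one plus an orthogonal summand $H'^2\cong H^2$.

Take the trees $E_7$ and $E_8$, together with those obtained by applying this operation at least once to $A_2,A_4,A_5,A_6,E_7,E_8$. They realize all the required genera and types. ∎

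**Lemma 5.4.** *If $W\cong H^3$, then $\phi_W$ is onto and its kernel has order at most $2$. For every singular $W$-unimodular $w\in W$, this kernel lies in the subgroup generated by the $u_a$ with $a\in\Delta(W_w)$.*

*Proof.* Surjectivity follows from Lemma 2.2. Identify $W$ with $V(A_7)/\mathbb Zr$, where $r=e_1+e_3+e_5+e_7$ is singular. By (P2) and $|O_6^+(2)|=8!$, the seven transvections generate $O(W)$. So Lemma 5.2 applies, and $\ker\phi_W$ is isomorphic to the group generated by $\psi(r)$.

By Lemma 3.1, $c_{A_6}^7$ sends $e_7=r-(e_1+e_3+e_5)$ to $2r-e_7$. Hence $\psi(2r-e_7)=u_{-\bar e_7}=\psi(-e_7)$, and $\psi(2r)=1$.

By Lemma 2.1 we may assume $w=\bar e_1+\bar e_3$. Then $\bar e_i\in\Delta(W_w)$ for $i\neq4$. So the subgroup in question contains $z$ and a lift of $\psi(r)$. ∎

## 6. Singular isotropic families

Let $V$ be regular of genus $g$. Let $\mathcal B(V)$ be the simplicial complex of $V$-unimodular sets of pairwise orthogonal vectors of $V$. Let $\mathcal S(V)$ be its full subcomplex on the singular vectors.

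By [vKL, Proposition 1.2], the poset of ordered such families is $(g-2)$-connected. Choosing a total order on $V$ makes the face poset of $\mathcal B(V)$ a retract of this poset. So $\mathcal B(V)$ is $(g-2)$-connected.

For a covering $\tilde Y\to Y$, a *sheet* over a connected subcomplex is a component of its preimage.

**Lemma 6.1.** *Suppose that connected subcomplexes $Y_v$ and $Y_{vw}\subset Y_v\cap Y_w$ are assigned to the vertices and edges of a simplicial complex $B$. Assume that:*

* *each sheet over $Y_v$ contains exactly one sheet over $Y_{vw}$;*
* *for each triangle $uvw$, the complexes $Y_{uv},Y_{vw},Y_{uw}$ have a common vertex.*

*Then these sheets are the vertices and edges of a covering $\tilde B\to B$.*

*Proof.* The first condition gives a covering of the $1$-skeleton. The lifts of a common vertex show that every lift of the boundary of a triangle is closed. ∎

**Lemma 6.2.**

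1. *If $V$ is mixed, then $\mathcal S(V)$ is $(g-2)$-connected.*
2. *If $g\ge3$, then $\mathcal S(V)$ is connected. A covering of it is trivial if it is trivial over $\mathcal S(V_a)$ for every $a\in\Delta(V)$.*
3. *If $g\ge4$, then $\mathcal S(V)$ is simply connected.*

*Proof.* (1) If $r$ is a nonsingular radical vector, the map that adds $r$ to each nonsingular vertex retracts $\mathcal B(V)$ onto $\mathcal S(V)$.

(2) For a vertex or edge $\beta$ of $\mathcal B(V)$, put
$$Y_\beta=\{\tau\in\mathcal S(V):\tau\cup\beta\in\mathcal B(V)\}.$$
If $\beta=\{v,w\}$ with both vectors nonsingular, replace $Y_\beta$ by the cone on it with apex $v+w$. This cone still lies in $Y_v\cap Y_w$.

For nonsingular $v$, the complex $Y_v=\mathcal S(V_v)$ is connected by (1). Every other $Y_\beta$ is a cone. For a triangle $uvw$, a common vertex is any singular one of $u,v,w$, or $v+w$ if there is none.

Since $\mathcal B(V)$ is connected, so is $\mathcal S(V)$. Given a covering as in the statement, Lemma 6.1 produces a covering of $\mathcal B(V)$. It extends the given one, because $Y_\beta$ is the closed star of $\beta$ when $\beta\in\mathcal S(V)$. It is trivial because $\mathcal B(V)$ is simply connected.

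(3) Each $V_a$ is mixed of genus $g-1\ge3$. Apply (1) and (2). ∎

## 7. Proof of Theorem A

We prove parts 1 and 2 together, by induction on the number of vertices.

Paths are covered by (P1). Trees with twins are covered by Proposition 4.1 and Lemma 2.3(1), since deleting a twin preserves the property of containing $E_6$. In a tree without twins, a branch vertex has at least two neighbours that are not leaves. So we may assume that $\Gamma$ has no twins and contains $E_6$.

### 7.1. Choice of a leaf

**Lemma 7.1.** *Let $\Gamma\supset E_6$ have no twins. Either $\Gamma$ is one of $E_6,E_7,\tilde E_6,\tilde E_7$, all of genus $3$, or it has a leaf $s$ with a neighbour $p$ of valence $2$ such that $\Gamma-s-p\supset E_6$. In the second case its genus is at least $4$.*

*Proof.* Fix a copy of $E_6$. If some vertex has distance at least $2$ from it, take $s$ as far away as possible.

Otherwise $\Gamma$ is obtained by adding at most one leaf at each vertex of $E_6$. Suppose a leaf is added at an inner vertex. The leaf $p$ of $E_6$ adjacent to that vertex must then carry a new leaf $s$, since there are no twins. This pair works.

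In the remaining cases $\Gamma$ has three legs. The lengths $(3,2,2)$ and $(3,3,2)$ allow us to shorten a leg of length $3$. The other lengths give the four listed trees. ∎

For the four listed trees, let $s$ be the end of a longest leg and $p$ its neighbour. In all cases put $\Gamma'=\Gamma-s$ and $\Gamma''=\Gamma'-p$, with lattices $V'$ and $V''$.

Let $G=G(\Gamma)$, *except that for $\Gamma=E_8$ we omit (R3)*. Let $K$ be the kernel of $G\to O(V)$.

By induction, and by (4.2) when $\Gamma=E_6$, the image $P$ of $A(\Gamma')$ in $G$ maps isomorphically onto $O(V')$. Let $Q\subset P$ correspond to $O(V'')$.

*The element $\sigma_s$ centralizes $Q$.* It commutes with $A(\Gamma'')$, which suffices when $\Gamma''$ is $A_4$, is $D_5$, or contains $E_6$. For $\tilde E_6$ and $\tilde E_7$, the tree $\Gamma''$ is $A_5$ and $D_6$ respectively. By (4.3), it then suffices that $\sigma_s$ commute with an element of $P$ representing an odd power of $T_r$. By §3, this is what (R6) and (R7) say.

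### 7.2. A covering with group $K$

Choose $x_0\in L$ with $\langle x_0,e_i\rangle=\delta_{is}$, and choose signs with $\langle e_s,e_p\rangle=1$. Put $X=X(V,x_0)$. The vectors
$$x_0,\qquad x_1=T_{e_s}x_0=x_0+e_s,\qquad x_2=T_{e_p}x_1=x_0+e_s+e_p$$
form a triangle of $X$.

The lattices $V_{x_0}=V'$, $V_{x_0,x_1}=V''$ and $V_{x_0,x_1,x_2}$ are lattices of forests, hence regular. By Lemma 2.1, $O(V)$ is transitive on the vertices, edges and triangles of $X$. The stabilizer of the component of $x_0$ is therefore generated by $O(V')$ and $T_{e_s}$, so it equals $M(\Gamma)$. Thus **part 2 follows once $X$ is connected**.

Assume that $X$ is connected. Form the graph with vertices $G/P$ and edges $G/Q$, where $\gamma Q$ goes from $\gamma P$ to $\gamma\sigma_sP$. It is well defined because $\sigma_s$ centralizes $Q$, and connected because $P$ and $\sigma_s$ generate $G$. The group $K$ acts freely on it, with quotient the $1$-skeleton of $X$.

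The edges $Q$, $\sigma_s\sigma_pQ$ and $\sigma_pQ$ form a closed lift of our triangle, because
$$\sigma_s\sigma_p\sigma_sP=\sigma_p\sigma_s\sigma_pP=\sigma_p\sigma_sP .$$
By transitivity, all triangles lift. We obtain a connected regular covering $\tilde X\to X$ with group $K$, on which $G$ acts.

Let $g$ and $R$ be the genus and radical of $V$. If $x_0$ is not orthogonal to $R$, then $V'$ has genus $g$. In that case $V=V'+R$, so $\langle x_0,r\rangle=1$ for some $r\in R$.

If such an $r$ is singular, then $X$ is connected and simply connected. This follows from Lemmas 5.1 and 5.2 applied to $V'$, since $M(\Gamma')=O(V')$. Then $K=1$ and we are done. Two cases remain.

* **Case I.** There is a nonsingular $r\in R$ with $\langle x_0,r\rangle=1$.
* **Case II.** We have $x_0\perp R$. Then $V'$ has genus $g-1$, so either $\Gamma=E_6$ or $g\ge4$. For each vertex $x$ of $X$, choose $x'\in V$ inducing the same functional on $V$.

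### 7.3. Covering $X$ by Heisenberg complexes

Put $\mathcal S=\mathcal S(V)$. For each simplex of $\mathcal S$, some vertex of $X$ pairs to $1$ with all its members. Indeed, unimodularity lets us arrange these pairings within $x_0+V$, and adding one member of the simplex corrects $q$ if necessary.

For a vertex $v$ of $\mathcal S$, choose a vertex $x$ of $X$ with $\langle x,v\rangle=1$ and put $X_v=X(V_v,x)\subset X$. Its vertices are all the vertices of $X$ that pair to $1$ with $v$. It is described by Lemma 5.1 with $W=V_{v,x}$.

**Step 1.** *The complex $X_v$ is connected. It is simply connected unless $\Gamma=E_8$, in which case $|\pi_1X_v|\le2$.*

The lattice $W$ has genus $g-1$. In Case I it is mixed, since its radical contains $v-r$. In Case II we have $V=H\perp W$, with $H$ spanned by $x'$ and $v$. In particular $W\cong V(A_4)$ for $\Gamma=E_6$. So Lemma 5.3 applies, unless we are in Case II and $V$ has genus $4$ and Arf invariant $0$.

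We show that this exception forces $\Gamma=E_8$; then Lemma 5.4 applies. The tree $\Gamma''$ contains $E_6$ and has genus $3$. By comparing ranks, its radical is $R$. Twins of $\Gamma''$ would therefore be twins of $\Gamma$, so there are none. By Lemma 7.1 and $q|_R=0$, the tree $\Gamma''$ is $E_6$ or $\tilde E_6$.

The lattice $V'$ has genus $3$. It contains $V(E_6)$, of Arf invariant $1$, and a copy of $W$, of Arf invariant $0$. So it is mixed. Adding a leaf to $E_6$ or $\tilde E_6$ either creates a twin, or gives genus $4$, or gives $\tilde E_6$ or $E_7$. Only $E_7$ is mixed of genus $3$. Hence $\Gamma'=E_7$ and $\Gamma=E_8$.

**Step 2.** *For each edge $vw$ of $\mathcal S$, the complex $X_v\cap X_w$ is connected, and its fundamental group surjects onto $\pi_1X_v$.*

Take $x$ in the intersection, and put $W=V_{v,x}$. The vector $w-v\in W$ is singular and $W$-unimodular. Put $Z=W_{w-v}$.

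In the coordinates of Lemma 5.1, the vertices of $X_v\cap X_w$ form the subgroup $\mathrm{Heis}(Z)$. The edges between them labelled by $\Delta(Z)$ lie in $X(V_{v,w},x)\subset X_v\cap X_w$.

In Case II, either $Z$ has genus at least $2$, or $\Gamma=E_6$ and $Z=H'\perp\mathbb Z(w-v)$. So these labels span $Z$ by Lemma 2.2(2).

In Case I we also have the edges $(y,\,y+v+w-r)$. They lie in $X_v$, with label $w-r$, and by symmetry they lie in $X_w$. Since $w-r$ is a nonsingular radical vector of $Z$, the labels span $Z$ by Lemma 2.2(1).

This proves connectedness. The assertion on $\pi_1$ matters only for $E_8$, where it follows from Lemma 5.4.

By transitivity, every vertex and edge of $X$ lies in some $X_v$. Since $\mathcal S$ is connected, $X$ is connected, and **part 2 is proved**. By Lemma 6.1, the sheets of $\tilde X$ over the $X_v$ are the vertices of a covering $\tilde{\mathcal S}\to\mathcal S$. The group $G$ acts on it, and $K$ is transitive on its fibres.

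**Step 3.** *The complex $\tilde{\mathcal S}$ is connected.*

For a vertex $x$ of $X$, let $\mathcal S_x$ be the full subcomplex of $\mathcal S$ on the $v$ with $\langle x,v\rangle=1$. It suffices to show that $\mathcal S_x$ is connected. For then the sheets through any one vertex of $\tilde X$ lie in one component of $\tilde{\mathcal S}$, while $\tilde X$ is connected and each of its edges lies in a sheet.

*Case I.* The vertices of $\mathcal S_x$ are the $r+a$ with $a\in\Delta(V_x)$. Any two such vectors $a,a'$ lie in the sum of the radical of $V_x$ and a unimodular sublattice of rank $4$. Since $g\ge3$, some $b\in\Delta(V_x)$ is orthogonal to that sublattice. Then $r+b$ is a common neighbour.

*Case II.* Fix $v\in\mathcal S_x$ and put $W=V_{v,x}$. Every vertex of $\mathcal S_x$ has the form $v_1=v+w+kx'$ with $w\in W$.

Suppose $g\ge4$. Choose a unimodular plane in $W$ that contains $w$ modulo $R$, and a singular unimodular vector of $W$ orthogonal to this plane. Adding that vector to $v_1$ gives a neighbour of $v_1$. So we may assume that $w$ is $W$-unimodular.

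Choose $w^*\in W$ with $\langle w,w^*\rangle=1$. Choose a unimodular $y\in W_{w,w^*}$ with $q(y)=q(kw^*)$. Then $v-kw^*+y$ is singular and orthogonal to both $v$ and $v_1$. It forms a unimodular pair with each of them, as one sees by pairing with $x'$ and with a vector of $W_{w,w^*}$ dual to $y$. So it is a common neighbour.

Suppose instead that $\Gamma=E_6$. Then $x'$ is singular, since it spans the radical of $V_x\cong V(D_5)$. The vertices of $\mathcal S_x$ are the $v+w-kx'$ with $(w,k)\in\mathrm{Heis}(W)$. Right multiplication by $(y,0)$, for $y$ singular and primitive, moves along an edge.

Write $W=H\perp H'$, with singular basis $a,b$ of $H$. The singular primitive vectors $a$, $b$ and $a+b+d$, for $d\in\Delta(H')$, span $W$. Moreover $[(a,0),(b,0)]=(0,\pm2)$. So these moves generate $\mathrm{Heis}(W)$, and $\mathcal S_x$ is connected.

**Step 4.** *The covering $\tilde{\mathcal S}\to\mathcal S$ is trivial.*

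By Lemma 6.2, $\mathcal S$ is simply connected unless $\Gamma=E_6$. So let $\Gamma$ be the path $1,\dots,5$ with a leaf $0$ at $3$, and let $s=5$. Put $\theta=e_1+e_3+e_5$, so that $V_\theta=V(A_5)$.

The group $G$ is transitive on $\Delta(V)$, and $K$ is transitive on fibres. By Lemma 6.2(2), it suffices to construct a section over the graph $\mathcal S(V_\theta)$.

Put $Y=X(V_\theta,x_0)\subset X$, and let $C$ be the component of $x_0$ in $Y$. As in §7.2, the stabilizer of $C$ in $O(V_\theta)$ is $M(A_5)$, and it is transitive on the vertices and edges of $C$. By Lemma 3.2, $Y=C\sqcup T_\theta C$.

By (P1), the subgroup of $G$ generated by $\sigma_1,\dots,\sigma_5$ maps isomorphically onto $M(A_5)$. By Lemma 3.2, its stabilizer of $x_0$ is generated by $\sigma_1,\dots,\sigma_4$, and so lies in $P$. Hence the orbit of the edge $Q$ under this subgroup is a lift to $\tilde X$ of the $1$-skeleton of $C$.

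For each simplex of $\mathcal S(V_\theta)$, some vertex of $Y$ pairs to $1$ with all its members, by the argument at the start of §7.3. For a vertex $w$ of $\mathcal S(V_\theta)$, choose such an $x$ and put $Y_w=X(V_{\theta,w},x)\subset Y\cap X_w$.

Lemma 5.1 describes $Y_w$ using the lattice $H'\perp\mathbb Z(\theta-w)$. Here $\theta-w$ is nonsingular, so the labels span $H'\perp2\mathbb Z(\theta-w)$. Thus $Y_w$ has two components, exchanged by $T_\theta:y\mapsto y+\theta$. Exactly one of them, say $C_w$, lies in $C$. The lift of $C_w$ selects a sheet over $X_w$.

If $w,w'$ are adjacent, the set of common vertices of $Y_w$ and $Y_{w'}$ is nonempty and $T_\theta$-invariant. So it meets $C$, and the selected sheets are adjacent. This is the required section.

**Conclusion.** By Steps 3 and 4, there is only one sheet over $X_v$. Hence $K$ is a quotient of $\pi_1X_v$. By Step 1, $K=1$ unless $\Gamma=E_8$.

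For $E_8$ we have $|K|\le2$. The relators (R1), (R2), (R4) are trivial in the Weyl group, whereas $c^{15}$ maps to $-1$. So $c^{15}$ is the nontrivial element of $K$, and imposing (R3) kills $K$. This proves part 1.

### 7.4. Proof of part 3

By part 1, it remains to show that for each listed tree the new relator does not follow from those of its proper subtrees.

For $A_2$ this is clear. For $A_4$ it holds because the exponent sum $40$ is not divisible by $12$, an observation of Fullarton recorded in [BMP].

For $D_4$, use complex reflections of order $3$ in a basis $b_i$ of $\mathbb C^4$, with Hermitian products $1$ on the diagonal, $1/\sqrt3$ on edges, and $0$ otherwise. The subtrees $A_2$ and $A_3$ give the Shephard–Todd groups $G_4$ and $G_{25}$. On their respective spans, $c^3$ and $c^4$ are scalars of orders $2$ and $3$. So (R1) holds. But (R4) fails, because $b_d$ is neither in the span of the $A_3$ nor orthogonal to it, and so is not an eigenvector of $c^4$.

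For the remaining trees, the relators of proper subtrees are trivial in the Coxeter group. We have already treated $E_8$. In the affine cases, the new relator maps to the commutator of an affine simple reflection with an element $\beta$ of the finite Weyl group.

For $\tilde E_7$ we have $\beta=-1$. In the other cases $\beta$ is the reflection in the highest root, as one sees by reducing the computations of §3 modulo $2$. So $\beta$ negates the highest root, and the commutator is nontrivial. ∎

## 8. The Steinberg group

**Proof of Theorem B.** (1) The listed elements lie in $\ker f$ by §3. All the relators (R1) are conjugate to $\zeta$. By Theorem A, $\ker\rho$ modulo the listed elements is therefore generated by the central element $\zeta$. Since $f(\zeta)=\xi$ has infinite order, the listed elements normally generate $\ker f$. The image is as stated because it contains $\xi$.

(2) Write $V=V_0\perp\mathbb Zr_1\perp\dots\perp\mathbb Zr_m$, with $V_0$ unimodular and $r_2,\dots,r_m$ singular. Fix $a\in\Delta(V_0)$. Remove the radical vectors one at a time, using Lemma 2.3. By Lemmas 2.1 and 2.2, the kernel of $O(V)\to\mathrm{Sp}(V/R)$ is normally generated by
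$$T_{a+r_j}T_a^{-1}\ \ (r_j\text{ singular}),\qquad\text{and, if }q(r_1)=1,\quad T_{a+2r_1}T_a^{-1}\ \text{ and }\ T_{r_1}.\tag{8.1}$$

By Theorem A(2), these elements lift to $A(\Gamma)$. Multiply each lift by the power of $\zeta$ that puts it in the kernel of $f$ for the realization in $V/R$. The argument for (1) shows that these further relators suffice.

If $q|_R=0$, the image preserves a quadratic form on $V/R$, so it is proper. Otherwise every primitive vector of $V/R$ lifts to $\Delta(V)$. The image then contains $\xi$ and lifts of all transvections, so $f$ is onto. ∎

**Proof of Corollary C.** Take $\zeta=(\sigma_1\sigma_2)^6$. The subtree $E_7$ has vertices $0,\dots,6$. Its radical vector $r$ is also that of the path $A_5=(1,2,3,4,0)$, and it maps to $0$ in the realization of [DK]. Lemma 3.1 gives $\hat f(c_{E_7}^9)=\xi^7$. So $k=7$ and $\hat f(\omega)=1$.

Kassel [K, Theorem 4.1 and Corollary 4.2] proved that $\alpha_0$ normally generates the kernel of $A(A_5)\to\mathrm{St}(C_2,\mathbb Z)$, and that $\alpha_0,\zeta$ normally generate the kernel $N$ of $A(A_5)\to\mathrm{Sp}_4(\mathbb Z)$.

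In particular, modulo $\alpha_0$ the element $\zeta$ commutes with $\sigma_3$, and so is central in $A(\Gamma_{2n+1})$. Since $\xi$ has infinite order, it suffices to show that $\alpha_0,\omega,\zeta$ normally generate the kernel of $A(\Gamma_{2n+1})\to\mathrm{Sp}_{2n}(\mathbb Z)$.

First let $n=3$, and let $\bar G$ be the quotient of $A(E_7)$ by these three elements. We check the relators of Theorem A in $\bar G$.

* The relators (R1) are conjugate to $\zeta$.
* The relators (R2) are conjugate to the one for $(1,2,3,4)$, which lies in $N$. To see this, slide along paths and use the Garside element of $D_5=\{0,3,4,5,6\}$, which exchanges $\sigma_0$ and $\sigma_3$.
* By Lemma 3.1, $(\sigma_3\sigma_4\sigma_0)^4\sigma_1^{-2}\in N$. Hence $(\sigma_3\sigma_4\sigma_0)^4$ commutes with $\sigma_5$ in $\bar G$. The proof of Proposition 4.1 for $D_4$, with twins $0$ and $3$, uses only (R1) and this instance of (R4). So the other instances follow.

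By Theorem A, $\bar G$ is a quotient of $O(V(E_7))$. By Lemma 3.1 and (4.3), the elements $T_r^2$ and $T_{e_1+2r}T_{e_1}^{-1}$ lie in $M(A_5)$. They come from $N$, so they are trivial in $\bar G$. The relator $\omega$ kills $T_r^3$, and hence $T_r$. By (8.1), $\bar G=\mathrm{Sp}_6(\mathbb Z)$.

For general $n$, Matsumoto [M] proved that $A(\Gamma_{2n+1})$ surjects onto the mapping class group of a genus $n$ surface with one boundary component, with kernel normally generated by two elements of $A(E_7)$. The induced action on homology is our symplectic representation.

By Johnson [Jo], the Torelli group is normally generated by a bounding pair map of genus $1$. This map can be chosen in the genus $3$ subsurface, and hence in the image of $A(E_7)$. So the kernel of $A(\Gamma_{2n+1})\to\mathrm{Sp}_{2n}(\mathbb Z)$ is normally generated by the kernel for $n=3$. ∎
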